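\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\bff}{\mathbf f}
\newcommand{\bG}{\mathbf G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\begin{frontmatter}

\title{Sharp stability thresholds for self-steepening optical solitons in a shallow periodic $\PT$-symmetric potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the shallow periodic $\PT$-symmetric potential $V_0\cos^2x+iW_0\sin 2x$ stabilizes the solitons of the modified nonlinear Schr\"odinger equation. For every self-steepening coefficient, we prove that the soliton is spectrally stable if two explicit inequalities hold. For $V_0>0$, it is unstable if either is reversed. The first inequality is a pinning condition. The second is set by the complex poles of the soliton, and its threshold lies strictly below the $\PT$ phase transition. We also prove that, under the pinning condition, the position shift and the amplitude change of a perturbed soliton remain small over distances of order $1/|V_0|$.
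\end{abstract}

\end{frontmatter}

\section{Introduction}

A light pulse in a Kerr medium keeps its shape when its nonlinear phase compensates dispersion. For femtosecond pulses, the dependence of the group velocity on the intensity must also be taken into account. This effect, self-steepening, turns the nonlinear Schr\"odinger (NLS) equation into the modified NLS (MNLS) equation \cite{AL}
\begin{equation}\label{mnls}
iu_z+\frac{\beta}{2}u_{xx}+|u|^2u+is(|u|^2u)_x=0 ,
\end{equation}
where $\beta>0$ is the dispersion coefficient and $s$ is the self-steepening coefficient. Eq.~\eqref{mnls} is integrable \cite{KN} and has a well-developed perturbation theory \cite{SD,CY}. Its solitons are orbitally stable up to phase and translation \cite{CO}. Their position is not controlled, however, because an arbitrarily small perturbation can give them a velocity.

A periodic potential can hold a soliton in place, and $\PT$-symmetric lattices add balanced gain and loss as a further control \cite{Mus}. For the cubic NLS equation, Nixon, Ge and Yang \cite{NGY} found numerically, at one lattice depth, that the fundamental solitons stay stable up to the $\PT$ phase transition. Near band edges, solitons were studied asymptotically in \cite{NY} and constructed rigorously in \cite{DP}. Kominis \cite{Kom} derived a particle model for solitons in weak complex potentials.

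\c{C}elik and Antar \cite{CA} added a periodic $\PT$-symmetric potential to Eq.~\eqref{mnls}. In simulations up to $z=50$ with $s=0.1$ and $s=0.3$, they found that a tuned gain-loss strength suppresses the position shift and the amplitude change of the soliton. Their computed linear spectra, on the other hand, contain small unstable eigenvalues when gain and loss are present. We know of no proof of stability, and no stability criterion, for this model.

In this paper we obtain such a criterion for shallow lattices and all $s$. The eigenvalues near the origin are treated by a standard reduction, as in \cite{Kap}, and we use the integrable limit in the spirit of \cite{KS}. The main difficulty is that eigenvalues can also emerge from each of the infinitely many band edges (cf.\ \cite{PSK,BG}), and no conserved energy is available to keep them stable. We control all of them at once on a line in the complex $x$-plane where the lattice is real. This works until that line reaches a pole of the soliton, and we prove that an instability does appear beyond this point.

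Section 2 introduces the model and states the results. Section 3 collects explicit solutions of the potential-free problem, and Section 4 proves existence. Linear and nonlinear stability are treated in Sections 5 and 6. Section 7 concludes.

\section{Theoretical Model and Main Results}

The model of \cite{CA} is
\begin{equation}\label{model}
iu_z+\frac{\beta}{2}u_{xx}+|u|^2u+is(|u|^2u)_x+\left(V_0\cos^2x+iW_0\sin2x\right)u=0 .
\end{equation}
Above the phase transition $2|W_0|=|V_0|$, linear waves grow exponentially \cite{Mus,NGY}. We therefore assume $2|W_0|<|V_0|$ and define $\theta$ and $\e$ by
\[
\tanh2\theta=\frac{2W_0}{V_0},\qquad \e=\frac{V_0}{\beta\cosh2\theta}.
\]
With $u=\sqrt\beta\,e^{iV_0z/2}q(x,t)$, $t=\beta z/2$ and $D_\pm=1\pm is\partial_x$, Eq.~\eqref{model} becomes
\begin{equation}\label{q}
iq_t+q_{xx}+2D_+(|q|^2q)+\e Uq=0,\qquad U(x)=\cos2(x-i\theta).
\end{equation}
This representation of the lattice as a shifted Mathieu potential is known \cite{MRR}. We seek solitons $q=e^{i\kappa^2t}f(x)$ with $\kappa>0$, whose propagation constant in Eq.~\eqref{model} is $\mu=(V_0+\beta\kappa^2)/2$. For $\e=0$ the soliton is
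\begin{equation}\label{f0}
f_0=\kappa\sqrt{\cos\gamma}\,\frac{C_-}{C_+^2},\qquad C_\pm=\cosh\Big(\kappa x\pm\frac{i\gamma}2\Big),\qquad \gamma=\arctan(s\kappa).
\end{equation}
It is centered at an index maximum (on-site) if $V_0>0$ and at an index minimum (off-site) if $V_0<0$. The results involve two constants,
\begin{equation}\label{const}
d=\frac{\pi-|\gamma|}{2\kappa},\qquad \Lambda=s\kappa^2+\coth\frac\gamma\kappa-\frac1s .
\end{equation}
Here $d$ is the distance from the real axis to the nearest pole of $f_0$. Formulas at $s=0$ are understood as limits, so that $\Lambda=0$ there.

We call a soliton \emph{spectrally stable} if no point of the $L^2(\mathbb R)$ spectrum of its linearization corresponds to exponential growth.

\begin{theorem}\label{T1}
Fix $\beta,\kappa>0$, $s\in\mathbb R$ and the ratio $2W_0/V_0\in(-1,1)$. For all sufficiently small $|V_0|>0$, Eq.~\eqref{q} has an exponentially localized $\PT$-symmetric soliton $f_\e=f_0+O(\e)$ with the following properties.
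\begin{enumerate}
\item[(a)] If $V_0+2\Lambda W_0<0$, it is unstable, with a growth rate of order $|V_0|^{1/2}$.
\item[(b)] It is spectrally stable if
\begin{equation}\label{crit}
V_0+2\Lambda W_0>0\qquad\text{and}\qquad \frac{2|W_0|}{|V_0|}<\tanh\frac{\pi-|\gamma|}{\kappa}.
\end{equation}
\item[(c)] If $V_0>0$ and the second inequality in \eqref{crit} is strictly reversed, it has an oscillatory unstable eigenvalue.
\end{enumerate}
\end{theorem}

The second inequality in \eqref{crit} is equivalent to $|\theta|<d$. For on-site solitons, the case studied in \cite{CA}, the criterion \eqref{crit} is thus necessary and sufficient, apart from the cases of equality.

\begin{theorem}\label{T2}
Fix the same parameters, and let $V_0+2\Lambda W_0>0$. There are $C,\delta_0>0$ with the following property. Let $|\e|^{1/2}\le\delta\le\delta_0$, and let $q\in C([0,t_1];H^2)$ solve Eq.~\eqref{q} with $\|q(0)-f_\e\|_{H^1}\le\delta|\e|^{1/2}$. Then there are a phase $\vartheta(t)$ and a position $\xi(t)$ such that
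\[
|\xi(t)|\le C\delta,\qquad \|q(t)-e^{i\vartheta(t)}f_\e(\cdot-\xi(t))\|_{H^1}\le C\delta^2
\]
for $0\le t\le\min(t_1,\delta^2/|\e|)$. If $W_0=0$, these bounds hold on all of $[0,t_1]$.
\end{theorem}

In particular, the peak amplitude changes by $O(\delta^2)$. Without the potential, a perturbation of the same size can shift the soliton by an amount of order $\delta^3|\e|^{-1/2}$ over the same distance, which is unbounded as $\e\to0$.

\section{Solitons and Linear Waves without an External Potential}

For $\e=0$, Eq.~\eqref{q} conserves
\begin{gather*}
M=\int|q|^2dx,\qquad P=\int\big(\im(\bar qq_x)+s|q|^4\big)dx,\\
H=\int\Big(\big|q_x+\tfrac32is|q|^2q\big|^2-|q|^4-\tfrac14s^2|q|^6\Big)dx .
\end{gather*}
Its traveling solitons with small velocity $v$ are $e^{i\omega t}f_{\omega,v}(x-vt)$, where
\begin{gather*}
f_{\omega,v}=\sqrt\rho\,\exp\Big(\frac{ivx}2-\frac{3is}2\int_0^x\rho\Big),\\
\rho'^2=4\rho^2\Big(\varkappa^2-\big(1-\tfrac12sv\big)\rho-\tfrac14s^2\rho^2\Big),\qquad \varkappa^2=\omega-\tfrac14v^2,
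\end{gather*}
and $\rho$ is even. They are critical points of $H+\omega M-vP$, and integration gives
\[
M=\frac2s\arctan\frac{s\varkappa}{1-sv/2},\qquad P=\frac{M-2\varkappa}{s}.
\]
Put $I=P+s\kappa^2M$. At $(\omega,v)=(\kappa^2,0)$, where $f_{\omega,v}=f_0$, we get
\begin{equation}\label{jac}
\partial_\omega M=\frac{\cos^2\gamma}\kappa,\qquad \partial_vM=s\kappa^2\partial_\omega M,\qquad \partial_\omega I=0,\qquad \partial_vI=\kappa .
\end{equation}

We treat $q$ and $r=\bar q$ as independent components of $\mathbf q=(q,r)$. We write $\check g(x)=g(-x)$ and
\[
\bff_\e=(f_\e,\check f_\e),\quad \bU=\operatorname{diag}(U,\check U),\quad \D=\operatorname{diag}(D_+,D_-),\quad \mathcal H(\mathbf q)=q^2r^2.
\]
Let $\sigma_1,\sigma_3$ be the Pauli matrices. The soliton equation is
\begin{equation}\label{stat}
(\partial_x^2-\kappa^2+\e\bU)\bff_\e+\D\sigma_1\nabla\mathcal H(\bff_\e)=0 .
\end{equation}
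A perturbation $q=e^{i\kappa^2t}(f_\e+ge^{-i\Omega t}+\bar he^{i\bar\Omega t})$ leads to the eigenvalue problem
\begin{equation}\label{eig}
(\A_\e+\Omega\sigma_3)\binom gh=0,\qquad \A_\e=\partial_x^2-\kappa^2+\e\bU+\D\sigma_1\mathcal H''(\bff_\e).
\end{equation}
Transposes refer to the bilinear pairing $\langle\mathbf a,\mathbf b\rangle=\int\mathbf a\cdot\mathbf b\,dx$. The operator $\B=\partial_x^2-\kappa^2+\sigma_1\mathcal H''(\bff_0)\D$ satisfies
\begin{equation}\label{inter}
\A_0\D=\D\B,\qquad \A_0^T\sigma_1=\sigma_1\B .
\end{equation}

For $p\in\mathbb C$, define $\nu_\pm=1\pm isp$ and
\[
a_\pm=p\pm is\kappa^2-\kappa\nu_\pm\tanh\Big(\kappa x\pm\frac{i\gamma}2\Big),\qquad b_\pm=\frac{\kappa}{\sqrt{\cos\gamma}\,C_\pm}.
\]

\begin{lemma}\label{L1}
The functions
\begin{gather*}
\bG_1=e^{px}\binom{a_+^2}{-\nu_+b_-^2},\qquad \bG_2=e^{px}\binom{-\nu_-b_+^2}{a_-^2},\\
\bG_{12}=-\frac{\nu_+\nu_-}{p}\,e^{2px}\binom{a_+b_+(a_+a_-+\nu_-b_+b_-)}{a_-b_-(a_+a_-+\nu_+b_+b_-)}\qquad(p\ne0)
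\end{gather*}
satisfy
\begin{gather}
\B\bG_1=(p^2-\kappa^2)\sigma_3\bG_1,\qquad \B\bG_2=(\kappa^2-p^2)\sigma_3\bG_2,\label{G1}\\
\B\bG_{12}+\sigma_1\mathcal H'''(\bff_0)[\D\bG_1,\D\bG_2]=0 .\label{G12}
\end{gather}
\end{lemma}

The proof is in \ref{app}. The functions $\bG_1$ and $\bG_2$ are the familiar squared eigenfunctions \cite{CY}, and $\bG_{12}$ is their second-order interaction.

Put $K_\pm=(1\pm is\kappa)(p+\kappa)$ and
\[
\Psi_1(p)=\frac{\D\bG_1}{\nu_+K_+^2},\qquad \Psi_2(p)=\frac{\D\bG_2}{\nu_-K_-^2},\qquad \tau(p)=\Big(\frac{p-\kappa}{p+\kappa}\Big)^2 .
\]
The factors $\nu_\pm$ cancel, so $\Psi_{1,2}$ are defined for all $p\ne-\kappa$. They solve Eq.~\eqref{eig} with $\e=0$ and $\Omega=\pm(\kappa^2-p^2)$, respectively. Their limits are
\begin{equation}\label{lim}
\begin{array}{c|cc}
 & x\to-\infty & x\to+\infty\\ \hline
e^{-px}\Psi_1 & (1,0) & e^{-4i\gamma}\tau(p)\,(1,0)\\
e^{-px}\Psi_2 & (0,1) & e^{4i\gamma}\tau(p)\,(0,1).
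\end{array}
\end{equation}

\begin{lemma}\label{L2}
If $\Omega\notin(-\infty,-\kappa^2]\cup\{0\}\cup[\kappa^2,\infty)$, then $\A_0+\Omega\sigma_3:H^2\to L^2$ is invertible. The operator $\A_0$ is Fredholm of index zero, and its kernel is spanned by $\sigma_3\bff_0$ and $\bff_0'$.
\end{lemma}

\begin{proof}
Off the two rays, the operator is a compact perturbation of an invertible operator with constant coefficients. By Levinson's theorem \cite{CL}, the solutions that decay at $-\infty$ form a two-dimensional space. It is spanned by $\Psi_1(\sqrt{\kappa^2-\Omega})$ and $\Psi_2(\sqrt{\kappa^2+\Omega})$. If $\Omega\neq0$, both values of $\tau$ are nonzero, so by \eqref{lim} every nontrivial combination grows at $+\infty$. If $\Omega=0$, the phase and translation modes fill this space.
\end{proof}

\section{Existence of Self-Steepening Solitons in the Lattice}

\begin{lemma}\label{L3}
Let $0<d_1<d$. For small complex $\e$, Eq.~\eqref{stat} has a solution $(f_\e,\check f_\e)$ that is holomorphic in $\e$ and in the strip $|\im x|\le d_1$, where
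\begin{equation}\label{strip}
|f_\e-f_0|+|f_\e'-f_0'|\le C|\e|e^{-\kappa|\re x|/2}.
\end{equation}
For real $\e$ and $x$, we have $\check f_\e=\bar f_\e$.
\end{lemma}

\begin{proof}
The second component of Eq.~\eqref{stat} is the reflection of the first. We solve the first for $f$ in the space $H^2(\mathbb R)$ with weight $\cosh(\kappa x/2)$. The equation is holomorphic in $(f,\e)$, and its derivative at $(f_0,0)$ is Fredholm of index zero. If $g$ is in the kernel, then $(g,\check g)\in\ker\A_0$. By Lemma~\ref{L2}, all elements of $\ker\A_0$ have the form $(g,-\check g)$, so $g=0$. The implicit function theorem gives a locally unique holomorphic branch, and \eqref{strip} holds on $\mathbb R$. For real $\e$, the function $\overline{f_\e(-x)}$ solves the same equation and hence equals $f_\e$.

Next, we integrate the ordinary differential equation \eqref{stat} along vertical segments. Since $\bff_0$, $\bff_0'$ and $\bU$ are bounded in the strip, Gronwall's inequality for $\bff_\e-\bff_0$ gives the continuation and \eqref{strip}, uniformly in $\re x$.
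\end{proof}

\section{Linear Stability of Self-Steepening Solitons}

Let $(\mathcal Jg)(x)=\overline{g(-\bar x)}$. For real $\e$, Eq.~\eqref{eig} has the symmetries
\begin{equation}\label{sym}
(g,h,\Omega)\mapsto(\check h,\check g,-\Omega),\qquad (g,h,\Omega)\mapsto(\mathcal Jg,\mathcal Jh,\bar\Omega).
\end{equation}
The operators $\partial_x^2+\e U$ and $\partial_x^2+\e\check U$ have the same Floquet discriminant as the real Mathieu operator, so their spectra are real. For nonreal $\Omega$, the operator $\A_\e+\Omega\sigma_3$ is therefore Fredholm of index zero. Thus the soliton is spectrally stable exactly when Eq.~\eqref{eig} has no nonreal eigenvalue.

\subsection{Eigenvalues near the origin}

Let $\rho=|f_0|^2$ and $J_j=\int\rho^j\cos2x\,dx$, and define $\Gamma$ by
\begin{equation}\label{Gam}
\kappa\Gamma=4J_1\cosh2\theta+2s(J_2+2\kappa^2J_1)\sinh2\theta .
\end{equation}
The identities
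\begin{gather*}
is\rho'=\kappa^2(C_+^{-2}-C_-^{-2}),\qquad 2\rho+s^2\rho^2=\kappa^2(C_+^{-2}+C_-^{-2}),\\
\int\kappa^2C_\pm^{-2}e^{2ix}dx=\frac{2\pi e^{\pm\gamma/\kappa}}{\sinh(\pi/\kappa)}
\end{gather*}
give $sJ_2=2J_1(\coth(\gamma/\kappa)-1/s)$ and
\begin{equation}\label{pin}
J_1=\frac{2\pi\sinh(\gamma/\kappa)}{s\sinh(\pi/\kappa)}>0,\qquad \e\Gamma=\frac{4J_1}{\beta\kappa}\,(V_0+2\Lambda W_0).
\end{equation}

\begin{lemma}\label{L4}
Let $\Gamma\neq0$. For small real $\e\ne0$, the eigenvalues in a fixed neighborhood of the origin are $0$ and $\pm\Omega_*$, where $\Omega_*^2$ is real and $\Omega_*^2=\e\Gamma(1+o(1))$.
\end{lemma}

\begin{proof}
We apply the Lyapunov--Schmidt reduction with the basis $\sigma_3\bff_0$, $i\bff_0'$ of $\ker\A_0$. Since $M$ and $I$ are conserved, $\ker\A_0^T$ contains $\sigma_3\nabla M$ and $\sigma_3\nabla I$, which are independent by \eqref{jac}. Differentiating the soliton equations, with $\bff=(f_{\omega,v},\bar f_{\omega,v})$, gives
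\[
\A_0\partial_\omega\bff=\bff_0,\quad \A_0\partial_v\bff=i\sigma_3\bff_0',\quad \A_\e\sigma_3\bff_\e=0,\quad \A_\e\bff_\e'=-\e\bU'\bff_\e .
\]
Hence the reduced holomorphic $2\times2$ matrix is
\[
-\Omega^2\begin{pmatrix}\partial_\omega M&\partial_vM\\0&\kappa\end{pmatrix}
+\e\begin{pmatrix}0&*\\0&-i\langle\sigma_3\nabla I,\bU'\bff_0\rangle\end{pmatrix}
+O(|\Omega|^3+|\e\Omega|+\e^2).
\]
Here $\nabla I=(ir'+2sqr^2+s\kappa^2r,\,-iq'+2sq^2r+s\kappa^2q)$, evaluated at $\bff_0$. Using $f_0'\bar f_0=\frac12\rho'-\frac32is\rho^2$, we find
\[
-i\langle\sigma_3\nabla I,\bU'\bff_0\rangle=\int\big(-\rho\re U''+s(\rho^2+2\kappa^2\rho)\im U'\big)dx=\kappa\Gamma .
\]
The determinant is therefore
\[
\kappa\,\partial_\omega M\,\Omega^2(\Omega^2-\e\Gamma)+O\big((|\Omega|+|\e|^{1/2})^5\big).
\]
By Rouch\'e's theorem it has four zeros near the origin. Two are $\pm\sqrt{\e\Gamma}\,(1+o(1))$, and two are $o(|\e|^{1/2})$. One of the latter is $0$, by phase invariance. So is the other, since otherwise its negative would be a fifth zero. By \eqref{sym}, the first two are opposite and have a real square.
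\end{proof}

Lemma~\ref{L4} and Eq.~\eqref{pin} prove Theorem~\ref{T1}(a).

\subsection{Scattering of lattice waves by the soliton}

Write $\Omega=\kappa^2+E$ and $E=k^2$. The substitution $g=\hat g\exp(-2is\int_0^xf_\e\check f_\e)$, which commutes with $\mathcal J$ for real $\e$, removes $g'$ from the first equation of \eqref{eig}. We obtain
\begin{equation}\label{sys}
\begin{aligned}
\hat g''+(E+\e U)\hat g&=w_1\hat g+w_2h+w_3h'=:F_1,\\
h''-(E+2\kappa^2)h&=w_4\hat g+w_5\hat g'+w_6h+w_7h'-\e\check Uh=:F_2 .
\end{aligned}
\end{equation}
The coefficients $w_j$ do not depend on $E$. By Lemma~\ref{L3}, they are holomorphic and $O(e^{-\kappa|\re x|})$ for $|\im x|\le d_1$. Far from the soliton, $\hat g$ obeys the Hill equation
\begin{equation}\label{hill}
\phi''+(E+\e U)\phi=0 ,
\end{equation}
whose solutions are entire in $x$. We fix $\alpha=\kappa/10$ and let $\ell$ denote a positive number comparable to $1+|k|$. The \emph{coordinates of $\phi$ at $i\eta$} are $(\phi(i\eta),\phi'(i\eta)/\ell)$.

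\begin{lemma}\label{L5}
Let $|\im k|\le\alpha$, and let $\e\in\mathbb C$ be small, independently of $k$. For each solution $\phi$ of Eq.~\eqref{hill}, the system \eqref{sys} has a unique solution on $\mathbb R$ such that $h$ is bounded and $\hat g-\phi=O(e^{-8\alpha|x|})$ as $x\to-\infty$, together with their derivatives. There is a unique solution $T\phi$ of Eq.~\eqref{hill} with $\hat g-T\phi=O(e^{-8\alpha x})$ as $x\to+\infty$.

For $|\eta|\le d_1$, the matrix of $T$ in the coordinates at $i\eta$ is holomorphic in $(E,\e)$ and bounded uniformly in $k$ and $\e$. For $\e=0$,
\begin{equation}\label{T0}
Te^{\pm ikx}=\tau(ik)^{\pm1}e^{\pm ikx}.
\end{equation}
\end{lemma}

\begin{proof}
We work on the line $\im x=\eta$, parametrized by its real part. For $|\im k|<3\alpha/2$ and small $\e$, Gronwall's inequality bounds the propagator of Eq.~\eqref{hill} by $Ce^{2\alpha|x-y|}$ in the norm $|\phi|+|\phi'|/\ell$. In particular, its Cauchy kernel satisfies $\ell|\mathsf K|+|\partial_x\mathsf K|\le Ce^{2\alpha|x-y|}$. Put $\tilde p=\sqrt{E+2\kappa^2}$, so that $\re\tilde p>\kappa$ and $\re\tilde p\ge c\ell$. The problem is equivalent to
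\begin{equation}\label{int}
\hat g=\phi+\int_{-\infty}^x\mathsf K(x,y)F_1\,dy,\qquad h=-\frac1{2\tilde p}\int_{-\infty}^\infty e^{-\tilde p|x-y|}F_2\,dy .
\end{equation}
We use the norms $\|\hat g\|=\sup e^{-2\alpha|x|}(|\hat g|+|\hat g'|/\ell)$ and $\|h\|=\sup(|h|+|h'|/\ell)$. The two integrals are bounded by $C(\|\hat g\|/\ell+\|h\|)$ and $C(\|\hat g\|+\|h\|)/\ell$, respectively. For large $\ell$, the integral operator is thus a contraction in the norm $\|\hat g\|+\ell^{1/2}\|h\|$.

For bounded $k$ and $\e=0$, the integral operator is compact. A solution with $\phi=0$ is $O(e^{-8\alpha|x|})$ at $-\infty$. By Levinson's theorem, it corresponds to a multiple of $\Psi_2(\tilde p)$. Since $\tau(\tilde p)\ne0$ and $h$ is bounded, this multiple is zero. Hence \eqref{int} is uniquely solvable. The operator is holomorphic in $(E,\e)$, so solvability persists for small $\e$, with uniform bounds.

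Now $T\phi=\phi+\int_{-\infty}^\infty\mathsf K(\cdot,y)F_1\,dy$ has the stated asymptotics and bound. It is unique because no nonzero solution of Eq.~\eqref{hill} decays faster than $e^{-2\alpha|x|}$. Solutions of \eqref{sys} extend to the strip, and Gronwall's inequality on vertical segments carries their asymptotics from one horizontal line to another. Thus $T$ does not depend on $\eta$.

Finally, \eqref{T0} follows from \eqref{lim}. The factor $e^{-4i\gamma}=e^{-2isM}$ is removed by the substitution for $g$.
\end{proof}

Let $\e$ be real. On the line $x=y+i\theta$, Eq.~\eqref{hill} is the real Mathieu equation with potential $\e\cos2y$. It is invariant under the reflection $(\Pi\phi)(x)=\phi(2i\theta-x)$. For nonreal $E$ it has a Floquet solution $\psi$, unique up to a factor, that decays exponentially as $\re x\to+\infty$. Then $\Pi\psi$ decays as $\re x\to-\infty$. We define
\[
S=T\Pi .
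\]

\begin{lemma}\label{L6}
Let $\e$ be small and real, and let $|\im k|\le\alpha$. A nonreal $\Omega=\kappa^2+E$ is an eigenvalue if and only if $\psi$ is an eigenvector of $S(E)$. In the coordinates at $i\theta$,
\begin{equation}\label{real}
\overline{S(E)}=S(\bar E)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
An eigenfunction solves \eqref{int} on $\mathbb R$ with some $\phi\neq0$. Its decay at the two ends means that $\phi$ is a multiple of $\Pi\psi$ and that $T\phi$ is a multiple of $\psi$. Conversely, in that case $\hat g$ decays exponentially. Then $h$ is the bounded solution of $h''-(\tilde p^2-\e\check U)h=F$ with an exponentially decaying $F$, and a Neumann series in $\e$ shows that $h\in H^2$.

The symmetry $\mathcal J$ exchanges the two ends, so $\mathcal JT(E)\mathcal J=T(\bar E)^{-1}$. The map $\mathcal J\Pi=\Pi\mathcal J$ conjugates the coordinates at $i\theta$, and $(\mathcal J\Pi)S(E)(\mathcal J\Pi)=\Pi T(\bar E)^{-1}=S(\bar E)^{-1}$.
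\end{proof}

\subsection{Stability below the threshold}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
We have $\e\Gamma>0$ and $|\theta|<d$. Choose $d_1\in(|\theta|,d)$. Suppose that there is a nonreal eigenvalue $\Omega=\kappa^2+k^2$ along a sequence $\e\to0$. We may assume $\re\Omega\ge0$, by \eqref{sym}, and $\im k>0$.

\emph{Step 1: $\im k\to0$.} Suppose that $\im k\ge c_0>0$ along a subsequence. For real $l$,
\[
|l^2-k^2|\ge c_0\max(|l|,|k|),\qquad |l^2+\kappa^2+\Omega|\ge c(l^2+|k|^2).
\]
Put $\|g\|_k=\|g\|_{L^2}+\|g'\|_{L^2}/|k|$. Taking Fourier transforms in \eqref{sys} gives
\[
\|\hat g\|_k\le C\big(\|\hat g\|_k/|k|+\|h\|_k\big),\qquad \|h\|_k\le C\big(\|\hat g\|_k+\|h\|_k\big)/|k| .
\]
Hence $k$ is bounded. Since $\A_\e\to\A_0$ as operators $H^2\to L^2$, Lemma~\ref{L2} forces $\Omega\to0$. This contradicts Lemma~\ref{L4}.

\emph{Step 2: $\psi$ is uniformly bounded in $L^2$.} We use the coordinates at $i\theta$ with $\ell=1+|k|$, and keep $\ell$ fixed when varying $E$. By Lemma~\ref{L5} with $\eta=\theta$ and Cauchy's estimate in $\e$, the matrix $S$ is uniformly bounded and differs by $O(\e)$ from its value at $\e=0$. By \eqref{T0}, that value has trace $0$ and determinant $-1$; at $k=0$ this holds by continuity.

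Thus $S$ has simple eigenvalues near $1$ and $-1$. Their rank-one projections $\mathsf P_\pm(E)$ are holomorphic and uniformly bounded on a disc of radius $c\ell$ about $\re E$. By \eqref{real}, they are real for real $E$. Since $|\im E|\le2\ell\im k=o(\ell)$, Cauchy's estimate gives
\[
\mathsf P_\pm(E)=\mathsf P_\pm(\re E)+O(|\im E|/\ell).
\]
Normalize $\psi$ so that its coordinate vector $\mathbf v=(v_1,v_2)$ has length one. By Lemma~\ref{L6}, $\mathbf v=\mathsf P_\pm(E)\mathbf v$ for one of the signs. So $\mathbf v$ is within $O(|\im E|/\ell)$ of a complex multiple of a real vector, and
\[
\ell\,|\im(\bar v_1v_2)|\le C|\im E|.
\]
Green's identity for the real Mathieu equation reads
\[
\ell\,\im(\bar v_1v_2)=\im E\int_0^\infty|\psi(y+i\theta)|^2dy .
\]
As $\im E\neq0$, we conclude that
\begin{equation}\label{L2b}
\int_0^\infty|\psi(y+i\theta)|^2dy\le C .
\end{equation}

\emph{Step 3: contradiction.} Since $\e\to0$ and $\im k\to0$, on every fixed interval $[0,L]$ we have
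\[
\psi(y+i\theta)=v_1\cos ky+v_2\,\ell\,\frac{\sin ky}{k}+o(1).
\]
If $|k|\to\infty$ along a subsequence, the integral of $|\psi|^2$ over $[0,L]$ tends to $L/2$. Otherwise, a subsequence converges to a nonzero solution of $\phi''+k_*^2\phi=0$ with $k_*$ real, and such a solution is not in $L^2(0,\infty)$. Both cases contradict \eqref{L2b} for large $L$.
\end{proof}

\subsection{Instability above the threshold}

The reflection $x\mapsto-x$ changes the signs of $s$ and $\theta$, so we may assume $\theta>d$. Fix $d_1\in(0,d)$ with $d_1>2d-\theta$.

For large $\re k$ and $|\im k|\le\alpha$, let $\varphi_+$ solve Eq.~\eqref{hill} with the Cauchy data of $e^{ikx}$ at $x=i\theta$. Let $\varphi_-$ solve it with the Cauchy data of $e^{-ikx}$ at $x=0$. On the segment $[0,i\theta]$, each is integrated in the direction in which it grows. The Volterra equations therefore give, on this segment,
\begin{equation}\label{wkb}
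\varphi_\pm=e^{\pm ikx}(1+O(\e/k)),\qquad \varphi_\pm'=\pm ike^{\pm ikx}(1+O(\e/k)).
\end{equation}
Write $T\varphi_+=T_{11}\varphi_++T_{21}\varphi_-$ and $T\varphi_-=T_{12}\varphi_++T_{22}\varphi_-$. Lemma~\ref{L5} with $\eta=0$ shows that all $T_{jl}$ are bounded. With $\eta=d_1$, it shows that $e^{2kd_1}T_{21}$ is bounded. By \eqref{T0} and Cauchy's estimates,
\begin{equation}\label{Test}
\begin{gathered}
T_{11},\,T_{22}=1+O(|\e|+1/|k|),\qquad T_{12}=O(\e),\\
T_{21}=\e\,\dot T_{21}(n)+O(\e^2e^{-2nd_1})
\end{gathered}
\end{equation}
for large real $n$ and $k=n+O(\e)$. A dot denotes $\partial_\e$ at $\e=0$.

The free soliton is reflectionless. The next lemma shows that the reflection induced by the lattice decays at exactly the rate set by the nearest pole.

\begin{lemma}\label{L7}
There are $c_*\ne0$ and $N\in\mathbb Z$ such that
\[
\dot T_{21}(k)=c_*k^Ne^{-2kd}(1+O(1/k))\qquad\text{as }k\to+\infty .
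\]
\end{lemma}

\begin{proof}
Put $p=ik$. Let $\Psi=(g,h)$ be the solution of Eq.~\eqref{eig} given by Lemma~\ref{L5}, normalized by $g\sim\nu_+K_+^2\varphi_+$ at $-\infty$. At $\e=0$ it equals $\D\bG_1$. By holomorphy, we may differentiate the equations and the asymptotics in $\e$. This gives $\A_0\dot\bff=-\bU\bff_0$ and
\[
(\A_0+\Omega\sigma_3)\dot\Psi=-\bU\D\bG_1-\D\sigma_1\mathcal H'''(\bff_0)[\dot\bff,\D\bG_1].
\]
We pair this equation with $\sigma_1\bG_2$, which solves the transposed homogeneous equation by \eqref{inter} and \eqref{G1}. Eq.~\eqref{G12} eliminates the unknown $\dot\bff$:
\[
\int\mathcal H'''(\bff_0)[\D\bG_1,\D\bG_2,\dot\bff]\,dx=-\langle\sigma_1\bG_{12},\A_0\dot\bff\rangle=\langle\sigma_1\bG_{12},\bU\bff_0\rangle .
\]
Define $N_\pm=\nu_+(p\mp\kappa)^4/\cos^4\gamma$ and
\[
j_p=\sigma_1\bG_2\cdot\bU\D\bG_1+\sigma_1\bG_{12}\cdot\bU\bff_0,\qquad \mathcal U(x)=\int_{i\theta}^xU(y)e^{2py}dy .
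\]
Since $e^{px}(\dot\varphi_+'-p\dot\varphi_+)=-\mathcal U$, Green's identity on $[-L,L]$ yields
\begin{equation}\label{refl}
\frac{2pN_+}{\tau(p)}\,\dot T_{21}=\lim_{L\to\infty}\Big[\int_{-L}^Lj_p\,dx-N_+\mathcal U(L)+N_-\mathcal U(-L)\Big].
\end{equation}

The function $j_p$ is meromorphic in $x$, and $j_p-N_\pm\mathcal U'$ decays exponentially as $\re x\to\pm\infty$. Choose $d_2\in(d,\theta)$ such that $id$ is the only zero of $C_+C_-$ with $0\le\im x\le d_2$. We move the contour in \eqref{refl}, with its endpoints, to $\im x=d_2$. There $|e^{2px}|=e^{-2kd_2}$ and $\mathcal U(id_2)=O(e^{-2kd_2})$. Since $pe^{-2px}j_p$ is a polynomial in $p$, the right side of \eqref{refl} equals
\[
2\pi i\Res_{x=id}j_p+O(k^{N'}e^{-2kd_2}),\qquad \Res_{x=id}j_p=e^{2ipd}\,\mathcal R(p)/p,
\]
for some $N'$ and some polynomial $\mathcal R$. It remains to show that $\mathcal R\not\equiv0$.

For this we evaluate at $p=\pm\kappa$. Let
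\begin{equation}\label{Q0}
\bQ_0=(Q_0,R_0)=\kappa\cos^{3/2}\gamma\,\big(C_+^{-1},C_-^{-1}\big),
\end{equation}
so that $\D\bQ_0=\bff_0$. For $p=\pm\kappa$, the formulas of Lemma~\ref{L1} reduce to
\[
\bG_1=n_1(\partial_x+p\sigma_3)\bQ_0,\quad \bG_2=\bar n_1(\partial_x-p\sigma_3)\bQ_0,\quad \bG_{12}=|n_1|^2(\partial_x^2-\kappa^2)\bQ_0,
\]
with $n_1=\pm e^{\pm3i\gamma/2}\cos^{-7/2}\gamma$. Hence
\[
j_{\pm\kappa}=\cos^{-7}\gamma\,\Big\{U\big[f_0(R_0'\pm\kappa R_0)\big]'+\check U\big[\check f_0(Q_0'\mp\kappa Q_0)\big]'\Big\},
\]
and so
\[
j_\kappa-j_{-\kappa}=2\kappa^3\cos^{-5}\gamma\,\big\{U\,(C_+^{-2})'-\check U\,(C_-^{-2})'\big\}.
\]
The point $id$ is a zero of $C_+$ if $s\ge0$ and of $C_-$ if $s\le0$. At such a zero, $(C_\pm^{-2})'$ has principal part $2\kappa^{-2}(x-id)^{-3}$. The residue of the expression in braces is therefore $4\kappa^{-2}$ times
\[
\begin{cases}-\cosh2(\theta-d),&s>0,\\ \cosh2(\theta+d),&s<0,\\ \cosh2(\theta+d)-\cosh2(\theta-d),&s=0.\end{cases}
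\]
None of these vanishes, so $\mathcal R(\kappa)$ and $\mathcal R(-\kappa)$ are not both zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
It suffices to find an unstable eigenvalue along a subsequence of any sequence $\e\to0^+$.

\emph{Step 1: choice of a band gap.} Choose $\varsigma=\pm1$ with $\varsigma\im c_*\le0$, and put $\varrho_n=\e c_*n^Ne^{2n(\theta-d)}$. Let $n$ be the least positive integer with $(-1)^n=\varsigma$ and $|\varrho_n|\ge4$. Then $n\to\infty$ and $\varrho_n$ is bounded. Along a subsequence, $\varrho_n\to i\varrho$ for some $\varrho\in\mathbb C$ with $|\varrho|\ge4$. Moreover,
\[
\e^2e^{2n(\theta-d_1)}\le Cn^{-2N}e^{2n(2d-d_1-\theta)}\to0 .
\]
By \eqref{Test} and Lemma~\ref{L7}, $e^{2k\theta}T_{21}\to i\varrho$ uniformly for $E=n^2+O(\e)$.

\emph{Step 2: the eigenvectors of $S$.} Take $\ell=n$. By \eqref{wkb}, the coordinates of $e^{\pm k\theta}\varphi_\pm$ at $i\theta$ tend to $(1,\pm i)$, and $\Pi$ exchanges these two vectors. In the basis $e^{\pm k\theta}\varphi_\pm$ we thus have
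\[
S\to\begin{pmatrix}1&0\\ i\varrho&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}=\begin{pmatrix}0&1\\1&i\varrho\end{pmatrix}.
\]
Taking traces in \eqref{real} at real $E$ shows that $\varrho$ is real. As $i\varrho$ is a positive multiple of $c_*$, we get $\varsigma\varrho<0$.

The limit matrix has the two eigenvectors $(1,\zeta)$ with $\zeta-1/\zeta=i\varrho$. Their slopes $m=\phi'(i\theta)/(n\phi(i\theta))$ are $m=i(1-\zeta)/(1+\zeta)$, so they satisfy
\[
m+1/m=4/\varrho .
\]
Since $|\varrho|>2$, one root $m_*$ lies in the open quadrant
\[
\mathcal Q=\{m:\ \im m>0,\ \varsigma\re m<0\}.
\]
Hence $S(E)$ has an eigenvector whose slope $m_S(E)$ is holomorphic and tends to $m_*$, uniformly for $E=n^2+O(\e)$.

\emph{Step 3: the slope of $\psi$.} Let $\mathsf c(y)$ and $\mathsf s(y)$ be the standard even and odd solutions of the Mathieu equation. Since the potential is even, $\mathsf c(\pi)=\mathsf s'(\pi)$. The Floquet condition then shows that the slope $m_\psi$ of $\psi$ satisfies $n^2m_\psi^2=\mathsf c'(\pi)/\mathsf s(\pi)$. For $|k-n|\le\frac12$,
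\[
\mathsf c'(\pi)=-k\big(\sin\pi k+O(\e/n)\big),\qquad \mathsf s(\pi)=k^{-1}\big(\sin\pi k+O(\e/n)\big).
\]
Each has one zero in this disc. The zeros correspond to the Neumann and Dirichlet eigenvalues $E^N,E^D=n^2+O(\e)$, which are the edges of the $n$th gap. Dividing out the zeros, we obtain for $E=n^2+O(\e)$
\[
m_\psi^2=-\frac{E-E^N}{E-E^D}\,(1+o(1)).
\]
The numbers $E^N$ and $E^D$ are the Mathieu characteristic values $a_n$ and $b_n$ at the negative parameter $-\e/2$. They are distinct, and $E^N-E^D$ has the sign $(-1)^n=\varsigma$ \cite[\S28.2(v)]{DLMF}.

Set $E=\frac12(E^N+E^D)+\frac12|E^N-E^D|\,Z$ with $\im Z>0$. Green's identity gives $\im m_\psi>0$. Therefore $m_\psi$ converges, locally uniformly in $Z$, to the square root of $(\varsigma-Z)/(\varsigma+Z)$ with positive imaginary part. This function maps the upper half-plane conformally onto $\mathcal Q$, and it takes the value $m_*$ at $Z=i\sqrt{\varrho^2/4-1}$.

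By Hurwitz's theorem, $m_\psi=m_S$ at a nearby point. By Lemma~\ref{L6}, $\Omega=\kappa^2+E$ is then an eigenvalue, with $\im\Omega>0$ and $\re\Omega=\kappa^2+n^2+O(\e)$.
\end{proof}

The unstable eigenvalue lies at the gap with index $n\sim\log(1/\e)/(2(|\theta|-d))$. Its growth rate is comparable to the width of that gap, so it is extremely small in a shallow lattice.

\section{Nonlinear Stability of Self-Steepening Solitons}

We use an almost conserved Lyapunov functional, as is done for real potentials in \cite{FGJS}. Gain and loss require a correction term. In this section, function spaces are real, $(\cdot,\cdot)$ is the real $L^2$ product, and $\|\cdot\|$ is the $H^1$ norm.

\begin{proof}[Proof of Theorem~\ref{T2}]
Write Eq.~\eqref{q} as $q_t=X(q)+i\e Uq$. Let $\mathcal Z$ be the manifold of standing solitons $F=e^{i\vartheta}f_{\omega,0}(\cdot-\xi)$ with $\xi$ and $\omega-\kappa^2$ small. Near $\mathcal Z$ we decompose $q=F+w$, with $w$ orthogonal in $L^2$ to the tangent space at $F$.

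\emph{Step 1: the free functional.} The map $q\mapsto q\exp(\frac32is\int_{-\infty}^x|q|^2)$ is a diffeomorphism of $H^1$. It turns $H$ into the energy of a cubic-quintic NLS equation, and $\mathcal Z$ into its ground states. Since $\partial_\omega M>0$, at fixed $M$ this energy controls the squared $H^1$ distance to the nearby ground-state orbit \cite{Wei}. Let $H_*(M)$ be the value of $H$ on $\mathcal Z$ as a function of $M$. Then
\[
\mathcal E=H-H_*(M)\quad\text{satisfies}\quad c\|w\|^2\le\mathcal E\le C\|w\|^2 .
\]
Along solutions, $d\mathcal E/dt=\e\mathcal G(q)$ with $\mathcal G(q)=\mathcal E'(q)[iUq]$. Since $\mathcal E'=0$ on $\mathcal Z$, we have $\mathcal G(q)=\mathcal G'(F)w+O(\|w\|^2)$, and $\mathcal G'(F)$ vanishes on the tangent space.

Differentiating $H'+\omega M'-vP'=0$ in $v$ and using \eqref{jac} gives $\mathcal E''(F)\partial_vF=P'+s\omega M'$. Hence, with $\rho=|F|^2$,
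\[
\mathcal G'(F)\partial_vF=\int\big(\rho\re U'-s(\rho^2+2\omega\rho)\im U\big)dx=-\partial_\xi\mathcal V .
\]
Here $\mathcal V(\xi,\omega)=\frac12\kappa\Gamma\sin^2\xi$, with $\kappa\Gamma$ from \eqref{Gam} evaluated at $\kappa=\sqrt\omega$.

\emph{Step 2: the correction.} Let $L=X'(F)-i\omega$. By Lemma~\ref{L2}, $L$ is Fredholm with kernel spanned by $iF$ and $\partial_\xi F$. Also, $L\partial_\omega F=iF$ and $L\partial_vF=\partial_\xi F$. As $\mathcal G'(F)$ vanishes on $\ker L$, the equation
\[
L^*Y=-\mathcal G'(F)
\]
has a solution $Y\in H^2$, which we choose smooth in $F$ and covariant under phase rotations. It satisfies $(Y,iF)=0$ and $(Y,\partial_\xi F)=\partial_\xi\mathcal V$. By adding a multiple of $M'(F)\in\ker L^*$, we also arrange $(Y,\partial_\omega F)=\partial_\omega\mathcal V$.

The functional $\mathcal K(q)=\mathcal V+(Y,w)$ is then phase invariant, and $\mathcal K'(F)=Y$. Its gradient is Lipschitz from $H^1$ to $H^1$. Since $X(q)-i\omega q=Lw+O(\|w\|^2)$ in $H^{-1}$,
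\[
\frac{d\mathcal K}{dt}=(Y,Lw)+O(\|w\|^2+|\e|)=-\mathcal G(q)+O(\|w\|^2+|\e|).
\]

\emph{Step 3: the estimate.} By \eqref{pin}, $\e\mathcal V$ is comparable to $|\e|\xi^2$. For a large constant $C_1$, the functional $\mathcal F=\mathcal E+\e\mathcal K+C_1\e^2$ is therefore comparable to $\|w\|^2+|\e|\xi^2+\e^2$, and
\[
\frac{d\mathcal F}{dt}\le C|\e|\mathcal F+C\e^2,\qquad \mathcal F(0)\le C\delta^2|\e| .
\]
For $t\le\delta^2/|\e|$, Gronwall's inequality gives $\mathcal F\le C\delta^2|\e|$. Thus $|\xi|\le C\delta$ and $\|w\|\le C\delta|\e|^{1/2}\le C\delta^2$. Also $|dM/dt|\le C|\e|$, so $|\omega-\kappa^2|\le C\delta^2$. For small $\delta_0$, these bounds keep $q$ in the neighborhood where they were derived. Since $\|f_\e-f_0\|\le C\delta^2$, the claim follows.

If $W_0=0$, then $M$ and $H-\e\int U|q|^2$ are exactly conserved. Let $J_1(M)$ be the value of $J_1$ for the standing soliton with the given $M$. The conserved quantity
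\[
\mathcal E-\e\int U|q|^2dx+\e J_1(M)=\mathcal E+\e\mathcal V+O(|\e|\,\|w\|)
\]
then replaces $\mathcal E+\e\mathcal K$, and the bounds hold with no restriction on $t$.
\end{proof}

\section{Conclusion}

We have proved that a shallow periodic $\PT$-symmetric potential pins self-steepening solitons and supports spectrally stable ones for every self-steepening coefficient. No fine tuning of gain and loss is needed: stability holds on the whole range \eqref{crit} of the ratio $W_0/V_0$, and for on-site solitons this range is sharp.

Two further consequences follow. First, gain and loss can stabilize a soliton that is unstable in the real lattice. The off-site soliton is unstable for $W_0=0$, but it is spectrally stable when
\[
sW_0>0,\qquad \frac1{|\Lambda|}<\frac{2|W_0|}{|V_0|}<\tanh2d .
\]
This window is nonempty for large $|s|$ and absent for $s=0$. Second, on-site solitons lose stability strictly below the phase transition. Even for $s=0$ the threshold is $2|W_0|/V_0=\tanh(\pi/\kappa)$, so the stability up to the transition observed in \cite{NGY} does not hold in shallow lattices.

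The admissible lattice depth in the theorems is not explicit. For the parameters $\beta=\mu=1$, $V_0=0.7$, $s=0.3$ of \cite{CA}, Eq.~\eqref{const} gives $\Lambda\approx0.61$ and $\tanh2d\approx0.986$. The values $W_0=\pm0.3$ used there satisfy \eqref{crit}, but we have not shown that this depth is small enough. We have also not treated the cases of equality in \eqref{crit}, or the spectrum of pinned off-site solitons with $|\theta|>d$. For $W_0\ne0$, Theorem~\ref{T2} covers long but finite distances.

\appendix
\section{Dressing Method and Proof of Lemma \ref{L1}}\label{app}

We use the dressing method \cite{ZS} to build a complex two-soliton solution, and then differentiate it in its parameters. By continuity in $s$ and analyticity in $p$ and $x$, it suffices to treat $s\neq0$, $p>0$, $p\ne\kappa$ and large negative $x$.

Put $\nu(\lambda)=1+is\lambda$, $\lambda_*=i/s$, $\Theta(\lambda)=\lambda x+i(\lambda^2-\kappa^2)t$, $p_0=\kappa$ and $p_1=p$. Consider a matrix
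\[
\Phi(\lambda)=(\Phi_1,\Phi_2)=\begin{pmatrix}A_+&B_+\\ \nu B_-&A_-\end{pmatrix},
\]
where $A_\pm$ and $B_\pm$ are rational in $\lambda$ and bounded at infinity, with $A_\pm(\lambda_*)=1$ and $B_\pm(\infty)=0$. The only poles are simple ones, at $-p_j$ for $A_+,B_-$ and at $p_j$ for $B_+,A_-$. We require
\begin{align*}
\Res_{p_j}\Phi_2&=\nu(p_j)\,c_j^+e^{\Theta(p_j)}\,\Phi_1(p_j),\\
\Res_{-p_j}\Phi_1&=\nu(-p_j)^2c_j^-e^{-\Theta(-p_j)}\,\Phi_2(-p_j),
\end{align*}
with constants $c_j^\pm$. This linear system for the residues is uniquely solvable for large negative $x$. The determinant of $\Phi$ has no poles, so it equals $1$. Define
\[
\bQ=\lambda_*\big(B_+(\lambda_*),B_-(\lambda_*)\big),\qquad (q,r)=\D\bQ .
\]

The residue conditions for $\Xi=\Phi e^{\Theta\sigma_3/2}$ do not depend on $x$ or $t$. Hence $\mathsf X=\Xi_x\Xi^{-1}$ and $\mathsf Y=\Xi_t\Xi^{-1}$ are traceless polynomials in $\lambda$. Their behavior at $\infty$ and at $\lambda_*$ gives
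\[
\mathsf X=\begin{pmatrix}\lambda/2&-q\\ \nu r&-\lambda/2\end{pmatrix},\qquad
\mathsf Y=\Big(\frac i2(\lambda^2-\kappa^2)+\nu y_0\Big)\sigma_3+\begin{pmatrix}0&y_1\\ \nu y_2&0\end{pmatrix},
\]
where $y_0$ is independent of $\lambda$ and $y_1,y_2$ are linear in $\lambda$. The identity $\mathsf X_t-\mathsf Y_x+[\mathsf X,\mathsf Y]=0$ yields
\[
y_1=-i\lambda q-iq_x-2isqy_0,\qquad y_2=i\lambda r-ir_x+2isry_0,\qquad \partial_xy_0=i(qr)_x,
\]
together with
\[
q_t=i(q_{xx}-\kappa^2q)+2D_+(qy_0),\qquad r_t=-i(r_{xx}-\kappa^2r)-2D_-(ry_0).
\]
All these functions vanish as $x\to-\infty$. So $y_0=iqr$, and we may cancel $\D$ to obtain
\begin{equation}\label{pot}
i\sigma_3\bQ_t+\bQ_{xx}-\kappa^2\bQ+\sigma_1\nabla\mathcal H(\D\bQ)=0 .
\end{equation}

Take $c_0^\pm=2\kappa\cos^{3/2}\gamma\,e^{\pm i\gamma/2}$. From now on, $A_+,B_-$ denote values at $\lambda=p$, and $B_+,A_-$ denote values at $\lambda=-p$. For $c_1^\pm=0$, solving the residue conditions gives the function $\bQ_0$ of Eq.~\eqref{Q0}, and
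\[
(A_+,B_-)=(a_+,b_-)/K_+,\qquad (B_+,A_-)=(-b_+,a_-)/K_- .
\]

Let $\partial_\pm$ be the derivative in $c_1^\pm$ at $c_1^\pm=0$. The matrix $(\partial_\pm\Phi)\Phi^{-1}$ has a single simple pole, at $\pm p$. Its residue and the normalization of $\Phi$ determine it. At $t=0$,
\begin{align*}
(\partial_+\Phi)\Phi^{-1}&=\frac{\nu_+e^{px}}{\lambda-p}\begin{pmatrix}-\nu A_+B_-&A_+^2\\-\nu\nu_+B_-^2&\nu A_+B_-\end{pmatrix},\\
(\partial_-\Phi)\Phi^{-1}&=\frac{\nu_-e^{px}}{\lambda+p}\begin{pmatrix}\nu A_-B_+&-\nu_-B_+^2\\ \nu A_-^2&-\nu A_-B_+\end{pmatrix}.
\end{align*}
Each formula holds for any value of the other parameter $c_1^\mp$. Letting $\lambda\to\lambda_*$, we get
\[
\partial_+\bQ=e^{px}(A_+^2,-\nu_+B_-^2),\qquad \partial_-\bQ=e^{px}(-\nu_-B_+^2,A_-^2).
\]
The second matrix formula at $\lambda=p$ gives
\begin{align*}
\partial_-A_+&=\frac{\nu_+\nu_-e^{px}}{2p}\,B_+(A_+A_--\nu_-B_+B_-),\\
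\partial_-B_-&=\frac{\nu_-e^{px}}{2p}\,A_-(A_+A_--\nu_+B_+B_-).
\end{align*}
Therefore, at $c_1^\pm=0$ and $t=0$,
\[
\bG_1=K_+^2\,\partial_+\bQ,\qquad \bG_2=K_-^2\,\partial_-\bQ,\qquad \bG_{12}=K_+^2K_-^2\,\partial_+\partial_-\bQ .
\]
The time dependence of $\partial_\pm\bQ$ is $e^{\pm i(p^2-\kappa^2)t}$, and $\partial_+\partial_-\bQ$ does not depend on $t$. Applying $\partial_+$, $\partial_-$ and $\partial_+\partial_-$ to Eq.~\eqref{pot} gives \eqref{G1} and \eqref{G12}. \qed

\end{document}
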